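\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\D}{\mathsf D}
\newcommand{\LL}{\mathsf L}
\newcommand{\HR}{\mathbf H_R}
\newcommand{\PR}{\mathbf\Pi_R}
\newcommand{\Lot}{\otimes^{\mathbb L}}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pbw}{\mathrm{pbw}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\tot}{\mathrm{tot}\,}
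\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hopf algebras of dg manifolds]{Hopf algebras of dg manifolds,\\ before and after localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Chen and Ni compared the shifted vector fields on a dg manifold, equipped with the Atiyah bracket, with the free Lie algebra on differential operators, after inverting quasi-isomorphisms. We lift this comparison to an explicit $L_\infty$ homotopy equivalence which is linear over the functions. We prove that polydifferential operators form the universal enveloping algebra both at the chain level and modulo chain homotopy. The results hold for all dg Lie algebroids and Lie pairs. A morphism of dg manifolds of any amplitude induces an equivalence of these Hopf algebras if and only if it is \'etale. We also show that the universal property asserted by Cheng, Chen and Ni after localization fails in general, and we give a necessary and sufficient condition for it. For a unimodular Lie algebra the condition is nilpotency. For a compact K\"ahler manifold with trivial canonical bundle it is being a torus.
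\end{abstract}

\maketitle

\noindent{\it Keywords:} Atiyah class, dg manifold, Hopf algebra, Kapranov $L_\infty$ algebra, HKR theorem.\\
{\it AMS subject classification (2020):} 58A50; 16E45, 16T05, 17B35, 17B55.

\tableofcontents

\section{Introduction}

Kapranov \cite{Kap} discovered that the Atiyah class of a complex manifold $X$ is a Lie bracket on $T_X[-1]$, and that this bracket comes from an $L_\infty$ algebra. Work of Markarian \cite{Mar}, Ramadoss \cite{Ram} and Roberts--Willerton \cite{RW} identified the universal enveloping algebra of $T_X[-1]$, in the derived category of sheaves, with the Hochschild cochain complex. A version for Lie pairs was given by Chen, Sti\'enon and Xu \cite{CSX}.

Mehta, Sti\'enon and Xu \cite{MSX} attached an Atiyah class $\alpha$ to every dg manifold $(\cM,Q)$. Let $R$ be the dg algebra of functions on $\cM$, and put
\[
\g=\XX(\cM)[-1],\qquad \D=\tot\cD_{\mathrm{poly}},\qquad \LL=\tot\mathrm L(\cD^1_{\mathrm{poly}}).
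\]
Here $\D$ is the dg Hopf algebra of polydifferential operators, and $\LL\subset\D$ is the free Lie algebra over $R$ on the shifted differential operators. We write $\theta$ for the inclusion of $\g$ in $\LL$ or in $\D$. Following \cite{CCN}, we call the category $\HR$ of dg $R$-modules modulo chain homotopy the \emph{homology category}. Its localization $\PR$ at the quasi-isomorphisms is the \emph{homotopy category}. The pair $(\g,\alpha)$ is a Lie algebra object in $\HR$. The main theorem of Cheng, Chen and Ni \cite[Theorem 1.1]{CCN} makes two assertions about its image in $\PR$:
\begin{itemize}
\item[(i)] $\theta\colon\g\to\LL$ is an isomorphism of Lie algebra objects;
\item[(ii)] $\D$ is the universal enveloping algebra of $\g$, and is a Hopf algebra object.
\end{itemize}

The localization can discard everything: for $\cM=\mathfrak{sl}_2[1]$, the module $\g$ becomes zero. On the other hand, a connection on $\cM$ makes $\g$ an $L_\infty$ algebra over $R$, called its Kapranov algebra \cite{MSX,SSX,BSSX}. One would like to compare this whole structure with $\LL$ and $\D$, without inverting anything. Our first main result does so.

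\begin{theorem}[see Theorem \ref{main}]\label{A}
Let $(\cM,Q)$ be a dg manifold with a torsion-free connection.
\begin{itemize}
\item[(1)] The maps $\theta\colon\g\to\LL$ and $\hkr\colon S(\g)\to\D$ are the inclusions of $R$-linear contractions. The map $\theta$ extends to an $R$-linear $L_\infty$ morphism from the Kapranov algebra to $\LL$, whose Taylor coefficients are, up to sign, the components of the Poincar\'e--Birkhoff--Witt map.
\item[(2)] The normalized operators form a dg Hopf subalgebra $\D^+\subset\D$, and the inclusion is an $R$-linear homotopy equivalence. For every dg $R$-algebra $K$, morphisms $\D^+\to K$ correspond bijectively to $R$-linear $L_\infty$ morphisms $\g\to K$.
\item[(3)] In $\HR$, the map $\theta\colon(\g,\alpha)\to\LL$ is an isomorphism of Lie algebra objects, and the Hopf algebra object $\D$ is the universal enveloping algebra of $(\g,\alpha)$.
\end{itemize}
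The same statements hold for every dg Lie algebroid and every Lie pair.
\end{theorem}

Statement (3) implies (i). The chain level carries strictly more information than $\HR$: in Section \ref{finer} we exhibit two dg Lie algebroids whose Hopf algebra objects in $\HR$ are isomorphic, but whose dg Hopf algebras are not equivalent.

Seol \cite{Seol} proved that Atiyah classes are invariant under weak equivalences of dg manifolds of positive amplitude, that is, those whose functions have degree $\leqslant0$. Our second result gives invariance of the full dg Hopf algebra in any amplitude, together with a converse.

\begin{theorem}[see Theorem \ref{etale}]\label{B}
A morphism $\phi\colon\cM\to\cN$ of dg manifolds induces a morphism of dg Hopf algebras $\D_\cM\to\phi^*\D_\cN$. This is an $R$-linear homotopy equivalence if and only if $\phi$ induces a quasi-isomorphism of tangent complexes at every point where $Q$ vanishes.
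\end{theorem}

One might expect Theorem \ref{A}(3) to imply (ii). However, $\otimes_R$ need not preserve quasi-isomorphisms, even between dg vector bundles, and (ii) is false in general. Our third result determines its range of validity. We equip $\PR$ with the derived tensor product, and say that $\cM$ has the \emph{enveloping property} if $\theta\colon\g\to\D$ is a universal enveloping algebra in $\PR$.

\begin{theorem}[see Section \ref{localization}]\label{C}\
\begin{itemize}
\item[(1)] The dg manifold $\mathfrak{sl}_2[1]$ does not have the enveloping property. For the Dolbeault dg manifold of $\C\mathbb P^1$, the object $\D$ has no bialgebra structure in $\PR$.
\item[(2)] Let $P\to\g$ be a semifree resolution. The enveloping property holds if and only if $S^nP\to S^n\g$ is a quasi-isomorphism for all $n$. This is also equivalent to the Hopf structure of $\D$ descending to $\PR$.
\item[(3)] The functor $\D\otimes_R-$ preserves quasi-isomorphisms if and only if $\g$ is perfect. The enveloping property then holds. This is always the case in positive amplitude.
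\item[(4)] For a unimodular Lie algebra $\h$, the dg manifold $\h[1]$ has the enveloping property if and only if $\h$ is nilpotent.
\item[(5)] Let $X$ be a compact connected complex manifold with trivial canonical bundle. Then $T^{0,1}_X[1]$ has the enveloping property if and only if $T_X$ is an iterated extension of trivial line bundles. If $X$ is K\"ahler, this means that $X$ is a torus.
\end{itemize}
\end{theorem}

The condition in (2) is strictly weaker than perfectness (Example \ref{aff}). We do not have a geometric reformulation of it for arbitrary dg manifolds.

Section \ref{setup} introduces a class of dg coalgebras which covers all our examples. Section \ref{contraction} constructs the contractions. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{lie}, \ref{morphisms} and \ref{localization}, respectively. Section \ref{finer} contains the example of two dg Lie algebroids, and Section \ref{earlier} discusses the sources of our methods. The appendix recalls the PBW theorem in tensor categories.

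\subsection*{Terminology and notations}\

\textit{Rings.} The field $\K$ is $\mathbb R$ or $\C$, and $(R,Q)$ is a commutative dg $\K$-algebra. Unadorned tensor products, tensor algebras $T(-)$ and symmetric algebras $S(-)$ are over $R$. The symmetric product is $\odot$.

\textit{Gradings.} The degree of $x$ is $|x|$. For a dg module $N$ and $x\in N$, we write $\bar x$ for the corresponding element of $N[-1]=N\otimes_\K\K[-1]$. Thus $f\bar x=\overline{fx}$ and $d\bar x=\overline{dx}$, as in \cite{CCN}. Total complexes are direct sums.

\textit{Manifolds.} Graded manifolds are finite dimensional. Their functions are locally formal power series in the graded coordinates with smooth coefficients, as in \cite{CCN,SSX}. Vector bundles have finite rank, so their sections form finitely generated projective graded modules.

\section{Dg coalgebras and polydifferential operators}\label{setup}

\subsection{Dg modules}

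By a \textbf{homotopy equivalence} we always mean an isomorphism in $\HR$. A \textbf{contraction} of $N$ onto $N'$ consists of morphisms of dg modules $i\colon N'\to N$ and $p\colon N\to N'$, and an $R$-linear operator $h$ of degree $-1$ on $N$, such that
\[
pi=\id,\qquad \id-ip=dh+hd,\qquad hi=0,\quad ph=0,\quad h^2=0.
\]
The tensor product descends to $\HR$. Since $S^nN$ is a natural direct summand of $N^{\otimes n}$, the functor $S^n$ descends to $\HR$ as well.

A dg module is \textbf{semifree} if it has a basis $\bigsqcup_{k\geqslant0}B_k$ such that $dB_k$ lies in the $R$-span of $\bigsqcup_{j<k}B_j$. Every dg module has a semifree resolution, and tensoring with a semifree module preserves quasi-isomorphisms. Such resolutions compute the derived tensor product $\Lot$, which makes $\PR$ symmetric monoidal. The natural maps
\[
\nu\colon N\Lot N'\to N\otimes N'
\]
make $\HR\to\PR$ a lax symmetric monoidal functor. It therefore carries Lie and associative algebra objects to objects of the same kind. A dg module is \textbf{perfect} if it is a retract, in $\HR$, of a semifree module with a finite basis.

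Both $\HR$ and $\PR$ are triangulated and have countable direct sums, so idempotents split in them \cite{BN}. Hence Lemma \ref{pbw} of the appendix applies to both.

\subsection{Kapranov coalgebras}

\begin{definition}
A \textbf{Kapranov coalgebra} is a cocommutative counital dg $R$-coalgebra $C$ with a group-like cocycle $1$, for which there exist a graded $R$-module $E$ and an isomorphism of graded $R$-coalgebras $\pbw\colon S(E)\to C$ with $\pbw(1)=1$.
\end{definition}

We fix such an isomorphism and use it to identify $S(E)$ with $C$. Then $E$ is the module of primitive elements, so it is a dg submodule. The differential of $C$ decomposes as
\[
\delta=\delta_1+\delta_{>1},
\]
where $\delta_1$ is the differential on $S(E)$ induced by that of $E$. The operator $\delta_{>1}$ is an $R$-linear coderivation vanishing on $R\oplus E$. It has Taylor coefficients $\lambda_n\colon S^nE\to E$ for $n\geqslant2$, and it strictly lowers the symmetric degree. These data constitute an $L_\infty$ algebra over $R$ on $\g=E[-1]$, the \textbf{Kapranov algebra}. Its binary bracket is
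\begin{equation}\label{alpha}
\alpha(\bar x\otimes\bar y)=(-1)^{|x|+1}\,\overline{\lambda_2(x\odot y)}.
\end{equation}

\begin{example}\label{algebroid}
Let $\cF$ be a dg Lie algebroid over $(\cM,Q)$, and let $C=\cU(\cF)$ be its enveloping algebra. For $\cF=T_\cM$ this is the algebra $\cD_\cM$ of differential operators. A torsion-free $\cF$-connection $\nabla$ on $\cF$ determines an isomorphism of graded coalgebras $\pbw\colon S(\Gamma(\cF))\to\cU(\cF)$, with
\[
\pbw(1)=1,\qquad \pbw(X)=X,\qquad \pbw(X\odot Y)=XY-\nabla_XY.
\]
See \cite{LS,SSX} for $T_\cM$ and \cite{BSSX} for the general case. Differentiating the last formula gives
\[
\lambda_2(X\odot Y)=-\bigl(d(\nabla_XY)-\nabla_{dX}Y-(-1)^{|X|}\nabla_X dY\bigr).
\]
So \eqref{alpha} is the Atiyah cocycle, with the sign convention of \cite{CCN}.
\end{example}

\begin{example}\label{pair}
For a Lie pair $(L,A)$ over $M$, let $R=\Omega(A)$ be the Chevalley--Eilenberg algebra of $A$, and let
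\[
C=\Omega(A)\otimes_{C^\infty(M)}\frac{\cU(L)}{\cU(L)\Gamma(A)}
\]
with its Chevalley--Eilenberg differential. By \cite{LGSX}, this is a Kapranov coalgebra with $E=\Omega(A)\otimes_{C^\infty(M)}\Gamma(L/A)$, and $-\lambda_2$ represents the Atiyah class of the pair.
\end{example}

\subsection{The Hopf algebra of polydifferential operators}

Let $C^+$ be the kernel of the counit of $C$, so that $C=R\oplus C^+$. We write $\sum c'\otimes c''$ for the \emph{reduced} coproduct of $c\in C^+$. Put
\[
\D=\D(C)=T(C[-1]),\qquad \D^+=T(C^+[-1]),
\]
and denote the graded commutator by $\br{-}{-}$. Let $\LL\subset\D$ and $\LL^+\subset\D^+$ be the Lie subalgebras generated by $C[-1]$ and $C^+[-1]$.

The Hochschild differential is the $R$-linear derivation $d_H$ given by $d_H\bar1=-\bar1\,\bar1$ and
\begin{equation}\label{dH}
d_H\bar c=\sum(-1)^{|c'|}\,\overline{c'}\;\overline{c''}
=\frac12\sum(-1)^{|c'|}\br{\overline{c'}}{\overline{c''}},\qquad c\in C^+ .
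\end{equation}
The second equality uses cocommutativity. We equip $\D$ with the differential $d=\delta+d_H$, where $\delta$ is extended as a derivation. It preserves $\D^+$, $\LL$ and $\LL^+$. Declaring the generators primitive makes $\D$ a dg Hopf algebra over $R$, with coproduct $\widetilde\Delta$, unit $\eta$ and counit $\varepsilon$. It contains $\D^+$ as a dg Hopf subalgebra.

For $C=\cD_\cM$, these formulas agree on generators with those of \cite{CCN}. So $\D$ and $\LL$ are the objects of the introduction, and $\D^+$ consists of the operators which vanish when one argument is constant. For Example \ref{pair} we obtain the Chevalley--Eilenberg complexes of the objects in \cite{CSX}.

Since $d_H$ vanishes on $\g$, the inclusion $\theta$ is a morphism of dg modules. So is its symmetrization $\hkr\colon S(\g)\to\D^+\subset\D$. The latter is also a morphism of coalgebras, because $\g$ consists of primitive elements.

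\section{The HKR theorem as a contraction}\label{contraction}

\begin{proposition}\label{contr}
Let $C$ be a Kapranov coalgebra. Each of the four maps
\[
\hkr\colon S(\g)\to\D,\qquad \hkr\colon S(\g)\to\D^+,\qquad
\theta\colon\g\to\LL,\qquad \theta\colon\g\to\LL^+
\]
is the inclusion of a contraction. The contractions can be chosen so that
\begin{equation}\label{side}
h(\bar u)=0\quad(u\in S^{\geqslant1}E),\qquad p(\bar u)=0\quad(u\in S^{\geqslant2}E).
\end{equation}
\end{proposition}

\begin{proof}
A product $\bar u_1\cdots\bar u_m$ with $u_j\in S^{n_j}E$ has \emph{length} $m$ and \emph{weight} $\sum n_j$. Write $d=d_0+\rho$, where $d_0=\delta_1+d_H$ and $\rho=\delta_{>1}$. Then $d_0$ preserves the weight, while $\rho$ is $R$-linear and strictly lowers it. Both preserve $\D^+$, $\LL$ and $\LL^+$.

\emph{Step 1: the universal case.} Take $R=\K$ and $C=S(V)$ with zero differential, where $V$ has a basis $v_1,\dots,v_n$ in degree $0$. Then $\D$ is the standard cobar complex of the coalgebra $S(V)$, and $\D^+$ is its normalization. Both have cohomology $\Lambda V$, embedded by $\hkr$; see for instance \cite[Chapter XVIII]{Kas}.

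By the PBW theorem, symmetrization $S(\LL)\to\D$ is an isomorphism of complexes. Its composite with $S(\theta)$ is $\hkr$. Hence $S(\theta)$ is a quasi-isomorphism, and so is its direct summand $\theta$. The same argument applies to $\LL^+$.

Now take any one of the four maps, and restrict it to the elements which are linear in each $v_j$. This gives an injective quasi-isomorphism $k_n\to K_n$ of complexes of $\Sn_n$-modules, graded by length, where $k_n$ has zero differential. Since $\K[\Sn_n]$ is semisimple, it is the inclusion of an equivariant contraction.

\emph{Step 2: the differential $d_0$.} Return to general $R$ and $E$. Substitute $x_1,\dots,x_n\in E$ for $v_1,\dots,v_n$, with Koszul signs. This identifies the weight $n$ part of our map, for the differential $d_0$, with
\[
(E^{\otimes n}\otimes_\K k_n)_{\Sn_n}\longrightarrow(E^{\otimes n}\otimes_\K K_n)_{\Sn_n}.
\]
Here $\delta_1$ is the differential of the first factor, and $d_H$ is that of the second. No flatness is needed, since $\Sn_n$-coinvariants are direct summands and all inclusions of $\Sn_n$-modules split.

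The functor $(E^{\otimes n}\otimes_\K-)_{\Sn_n}$ sends equivariant contractions to $R$-linear contractions. Summing over $n$, we obtain a contraction $(i,p_0,h_0)$ for $d_0$, where $i$ is $\hkr$ or $\theta$. The maps $p_0$ and $h_0$ preserve the weight. Moreover $p_0$ preserves the length, and $h_0$ lowers it by one. Elements of length $0$ have weight $0$, and on $S(\g)$ length and weight coincide. Therefore $p_0$ and $h_0$ satisfy \eqref{side}.

\emph{Step 3: perturbation.} The operators $\rho h_0$ and $h_0\rho$ lower the weight, so they are locally nilpotent. The homological perturbation lemma (see \cite[Appendix A]{Liao} for modules over a dg ring) gives a contraction for $d$, with
\[
i'=(\id+h_0\rho)^{-1}i,\qquad p=p_0(\id+\rho h_0)^{-1},\qquad h=h_0(\id+\rho h_0)^{-1}.
\]
The differential of the small module is changed by $p\rho i$. But $\rho$ is a derivation vanishing on $\g$, so $\rho i=0$. Thus $i'=i$ and that differential is unchanged. Finally, $p$ and $h$ agree with $p_0$ and $h_0$ on the kernel of $h_0$, which proves \eqref{side}.
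\end{proof}

\section{Lie structures}\label{lie}

\subsection{The $L_\infty$ morphism}

Let $\mathfrak k$ be a dg Lie algebra over $R$. An \textbf{$L_\infty$ morphism} $\g\to\mathfrak k$ is an $R$-linear map $t\colon S^{\geqslant1}E\to\mathfrak k$ of degree $+1$ such that
\begin{equation}\label{MC}
dt+t\delta=\tfrac12[t,t],\qquad\text{where}\quad [t,t](u)=\sum(-1)^{|u'|}[t(u'),t(u'')].
\end{equation}
Its linear part is the morphism $\bar x\mapsto(-1)^{|x|}t(x)$. A dg $R$-algebra is regarded as a dg Lie algebra under the commutator. Define
\[
\Theta\colon S^{\geqslant1}E\to\LL^+,\qquad \Theta(u)=(-1)^{|u|}\,\overline{\pbw(u)}.
\]

\begin{lemma}\label{Theta}
The map $\Theta$ is an $L_\infty$ morphism with linear part $\theta$. Moreover,
\begin{equation}\label{homotopy}
\br{\theta(-)}{\theta(-)}-\theta\alpha=dk+kd,\qquad\text{where}\quad
k(\bar x\otimes\bar y)=(-1)^{|x|}\,\overline{\pbw(x\odot y)}.
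\end{equation}
\end{lemma}

\begin{proof}
The sign in the definition makes $\Theta$ an $R$-linear map of degree $+1$ with $\delta\Theta=-\Theta\delta$. By \eqref{dH}, we have $d_H\Theta=\frac12[\Theta,\Theta]$. These two identities give \eqref{MC}.

The map $k$ is $R$-linear of degree $-1$, and
\begin{align*}
dk(\bar x\otimes\bar y)&=(-1)^{|x|}\,\overline{\delta_1(x\odot y)}
+(-1)^{|x|}\,\overline{\lambda_2(x\odot y)}+\br{\bar x}{\bar y},\\
kd(\bar x\otimes\bar y)&=-(-1)^{|x|}\,\overline{\delta_1(x\odot y)}.
\end{align*}
Adding them and using \eqref{alpha} gives \eqref{homotopy}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $C$ be a Kapranov coalgebra over any commutative dg $\K$-algebra $R$.
\begin{itemize}
\item[(1)] The linear part of the $L_\infty$ morphism $\Theta\colon\g\to\LL$ is the inclusion of a contraction $(\theta,p,h)$. Both $\Theta$ and the Kapranov brackets are obtained from $\LL$ by homotopy transfer: for $u\in S^nE$ with $n\geqslant2$,
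\begin{equation}\label{transfer}
\Theta(u)=\tfrac12h\bigl([\Theta,\Theta](u)\bigr),\qquad
\Theta(\lambda_nu)=\tfrac12\theta p\bigl([\Theta,\Theta](u)\bigr).
\end{equation}
\item[(2)] The inclusion $\D^+\to\D$ of dg Hopf algebras is a homotopy equivalence. For every dg $R$-algebra $K$, composition with $\Theta$ is a bijection from the dg $R$-algebra morphisms $\D^+\to K$ to the $L_\infty$ morphisms $\g\to K$.
\item[(3)] In $\HR$, the map $\theta\colon(\g,\alpha)\to\LL$ is an isomorphism of Lie algebra objects, and $\D$ is the universal enveloping algebra of $(\g,\alpha)$. Its Hopf structure is the canonical one.
\item[(4)] Statement (3) is preserved by every $\K$-linear symmetric monoidal functor which commutes with countable sums, from $\HR$ to a tensor category in the sense of the appendix.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take the contraction of Proposition \ref{contr}. By \eqref{side}, we have $h\Theta=0$ and $\theta p\Theta=\Theta\,\pr_E$. For $u\in S^nE$ with $n\geqslant2$, it follows that
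\[
h(d\Theta u+\Theta\delta u)=\Theta u,\qquad \theta p(d\Theta u+\Theta\delta u)=\Theta(\lambda_nu).
\]
Together with \eqref{MC}, this gives \eqref{transfer}.

(2) The first claim holds because $\hkr$ is a homotopy equivalence to both algebras. Since $\D^+$ is a tensor algebra, morphisms of graded $R$-algebras $f\colon\D^+\to K$ correspond bijectively to $R$-linear maps $t=f\Theta$ of degree $+1$. The map $f$ commutes with the differentials if and only if it does so on generators. By Lemma \ref{Theta}, this is the equation \eqref{MC} for $t$.

(3) The map $\theta\colon\g\to\LL$ is invertible in $\HR$, and it preserves brackets there by \eqref{homotopy}. The symmetrization of the Lie morphism $\theta\colon\g\to\D$ is $\hkr$, which is also invertible in $\HR$. By Lemma \ref{pbw}, $\D$ is the universal enveloping algebra. The coproduct $\widetilde\Delta$ and the counit $\varepsilon$ are algebra morphisms which agree with the canonical ones on $\g$. So they agree with them everywhere, and they determine the antipode.

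(4) Such a functor preserves symmetric algebras and symmetrization maps, so Lemma \ref{pbw} applies again.
\end{proof}

Theorem \ref{A} follows by applying Proposition \ref{contr} and Theorem \ref{main} to Examples \ref{algebroid} and \ref{pair}.

\section{Morphisms of dg manifolds}\label{morphisms}

\subsection{A pointwise criterion}

A point $x$ of the support of $\cM$ is \textbf{classical} if $(Qf)(x)=0$ for every function $f$. Evaluation at such a point is a morphism of dg algebras $R\to\K$. The fibre $N_x$ of a dg vector bundle $N$ is then a complex. For $N=\XX(\cM)$ it is the tangent complex at $x$. A morphism of dg manifolds is \textbf{\'etale} if it induces a quasi-isomorphism of tangent complexes at each classical point of its source. This extends the terminology of \cite{BLX}.

\begin{lemma}\label{whitehead}
A morphism of dg vector bundles over $(\cM,Q)$ is a homotopy equivalence if and only if it is a quasi-isomorphism on the fibre at every classical point.
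\end{lemma}

\begin{proof}
Passing to the cone, we must show that $N$ is contractible if and only if $N_x$ is acyclic for all classical $x$. Necessity is clear.

For sufficiency, note that a degree $0$ endomorphism of $N$ is invertible over any open set on which its values are invertible. Indeed, in a local frame it is the sum of an invertible matrix of smooth functions and a matrix with entries in the ideal of the graded coordinates. The geometric series for its inverse converges in formal power series.

Near each point $x$ there is an $R$-linear operator $s$ of degree $-1$ such that $[d,s]$ has invertible value at $x$. If $x$ is classical, lift a contracting homotopy of $N_x$. Otherwise, let $s$ be multiplication by a function $f$ of degree $-1$ with $(Qf)(x)\neq0$. On a neighbourhood of $x$, the operator $[d,s]$ is invertible and commutes with $d$. So $[d,s]^{-1}s$ is a contracting homotopy there.

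Choose such homotopies $s_j$ on the members of a locally finite cover, and a subordinate partition of unity $\chi_j$ of degree $0$. For $s=\sum\chi_js_j$ we get
\[
[d,s]=\id+\sum Q(\chi_j)s_j .
\]
The functions $Q(\chi_j)$ have degree $1$, so they vanish at every point. Hence $[d,s]$ is globally invertible, and $[d,s]^{-1}s$ contracts $N$.
\end{proof}

\subsection{\'Etale morphisms}

Let $\phi\colon\cM\to\cN$ be a morphism of dg manifolds, with algebras of functions $R$ and $R'$. For a dg $R'$-module $N$, write $\phi^*N=R\otimes_{R'}N$. Then $\phi^*\cD_\cN$ is a Kapranov coalgebra over $R$, and $\D(\phi^*\cD_\cN)=\phi^*\D_\cN$.

Elements of $\phi^*\cD_\cN$ act as operators $R'\to R$. In local coordinates they have the form $\sum f_J\,\phi^*\circ\partial^J$, and testing on monomials recovers the coefficients $f_J$. So this action is faithful, and likewise for tensor powers acting on tuples of functions. By the chain rule, $D\mapsto D\circ\phi^*$ defines an $R$-linear map
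\[
\phi_*\colon\cD_\cM\to\phi^*\cD_\cN .
\]
It preserves $1$, the counit and the coproduct, because $\phi^*$ is a morphism of unital algebras. It preserves the differential, because $\phi^*$ commutes with $Q$. It therefore induces strict morphisms of dg Lie algebras and of dg Hopf algebras, which are compatible with composition and involve no choices.

\begin{theorem}\label{etale}
The following are equivalent:
\begin{itemize}
\item[(a)] $\phi$ is \'etale;
\item[(b)] $\g_\cM\to\phi^*\g_\cN$ is a homotopy equivalence;
\item[(c)] $\LL_\cM\to\phi^*\LL_\cN$ is a homotopy equivalence;
\item[(d)] $\D_\cM\to\phi^*\D_\cN$ is a homotopy equivalence.
\end{itemize}
The map in (b) identifies the Atiyah classes. It is the linear part of an $L_\infty$ morphism of Kapranov algebras, for any choice of connections.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Lemma \ref{whitehead}. The maps induced by $\phi_*$ commute strictly with $\theta$ and $\hkr$. By Proposition \ref{contr}, (c) is therefore equivalent to (b), and (d) is equivalent to $S(\g_\cM)\to S(\phi^*\g_\cN)$ being a homotopy equivalence. This last map is the direct sum of the symmetric powers of the map in (b), so (d) is equivalent to (b) too.

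The map in (c) preserves brackets, so the Atiyah classes correspond by \eqref{homotopy}. The required $L_\infty$ morphism is the morphism of dg coalgebras $\pbw^{-1}\circ\phi_*\circ\pbw$.
\end{proof}

\section{Passage to the homotopy category}\label{localization}

We shall use two families of dg manifolds.

For a finite dimensional Lie algebra $\h$ and $\cM=\h[1]$, we have $R=\Lambda\h^\vee$. The module $S^n\g$ is the Chevalley--Eilenberg complex of $\h$ with coefficients in $S^n\h$.

For a complex manifold $X$ and $\cM=T_X^{0,1}[1]$, we have $\K=\C$ and $R=\Omega^{0,\bullet}(X)$. In holomorphic coordinates, $Q=\sum\zeta^j\partial/\partial\bar z^j$ with $\zeta^j=d\bar z^j$. The formula $Y\mapsto\sum Y(z^j)\,\partial/\partial z^j$ defines a morphism of dg modules
\begin{equation}\label{dolb}
\g\longrightarrow\ft:=\Omega^{0,\bullet}(X,T_X)[-1].
\end{equation}
It is a quasi-isomorphism on each fibre, because $[Q,\partial/\partial\zeta^j]=\partial/\partial\bar z^j$. By Lemma \ref{whitehead}, it is a homotopy equivalence; compare \cite{CXX}.

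\subsection{Two counterexamples}

\begin{proposition}\label{counter}\
\begin{itemize}
\item[(1)] For $\cM=\mathfrak{sl}_2[1]$, there are two morphisms of dg $R$-algebras $\D\to\D$ which are distinct in $\PR$, but whose composites with $\theta$ are equal in $\PR$.
\item[(2)] For $\cM=T^{0,1}_{\C\mathbb P^1}[1]$, the object $\D$ has no bialgebra structure in $(\PR,\Lot)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The cohomology of $\mathfrak{sl}_2$ with coefficients in a nontrivial simple finite dimensional module vanishes. Hence $\g\cong0$ in $\PR$, and $\id\circ\theta=\eta\varepsilon\circ\theta$ there. The Casimir element is a nonzero class in $H^0(S^2\g)$. By Proposition \ref{contr}, its image in $H^0(\D)$ is nonzero, and this image is killed by $\eta\varepsilon$. So $\id\neq\eta\varepsilon$ in $\PR$.

(2) The unit $\C\to R$ is a quasi-isomorphism. Cohomology is therefore a symmetric monoidal equivalence from $\PR$ to graded vector spaces. By Proposition \ref{contr} and \eqref{dolb},
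\[
H^\bullet(\D)=\C\oplus H^0(\C\mathbb P^1,T)[-1]=\C\oplus\C^3[-1].
\]
In a graded bialgebra with this underlying space, any elements $x,y$ of degree $1$ are primitive and satisfy $xy=0$. Then $0=\Delta(xy)=x\otimes y-y\otimes x$. This is false when $x$ and $y$ are independent.
\end{proof}

Statement (1) contradicts uniqueness in the universal property, and it involves only strict morphisms of dg algebras. It thus refutes the first claim of \cite[Theorem 1.1(2)]{CCN}, whichever tensor product is used on $\PR$. The step which fails in \cite{CCN} is the passage of the universal property from dg modules to their localization.

\subsection{The criterion}

Fix a semifree resolution $P\to\g$. The $n$-th symmetric power of $\g$ in $\PR$ is $S^nP$. Let $\nu_n\colon S^nP\to S^n\g$ be the natural map.

\begin{theorem}\label{criterion}
For any Kapranov coalgebra, the following are equivalent:
\begin{itemize}
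\item[(a)] $\theta\colon\g\to\D$ is a universal enveloping algebra in $(\PR,\Lot)$;
\item[(b)] the algebra object $\D$ of $\PR$ has a bialgebra structure $\Delta'\colon\D\to\D\Lot\D$ for which $\theta$ is primitive and $\nu\Delta'=\widetilde\Delta$;
\item[(c)] $\nu_n$ is a quasi-isomorphism for every $n$.
\end{itemize}
In this case the bialgebra in (b) is a Hopf algebra object.
\end{theorem}

\begin{proof}
By Lemma \ref{pbw}, the enveloping algebra $U$ of $\g$ in $\PR$ exists, and its underlying object is $\bigoplus_nS^nP$. The algebra morphism $\Phi\colon U\to\D$ extending $\theta$ is the symmetrization of $\theta$ in $\PR$, namely
\[
\Phi=\hkr\circ\textstyle\bigoplus_n\nu_n .
\]
Since $\hkr$ is invertible, (a) and (c) are equivalent.

Assume (a), and transport the Hopf structure of $U$ to $\D$. The algebra morphisms $\nu\Delta'$ and $\widetilde\Delta$ from $\D$ to $\D\otimes\D$ agree on $\g$, so they are equal in $\PR$. This proves (b). As $\Delta'$ is determined by its restriction to $\g$, it also proves the last assertion.

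Assume (b). Then $\Phi$ preserves coproducts, again because this can be checked on $\g$. Let $\pi=\pr_1\circ\hkr^{-1}\colon\D\to\g$. Define $r_n\colon\D\to S^nP$ in $\PR$ as the composite
\[
\D\xrightarrow{\ \Delta'^{(n)}\ }\D^{\Lot n}\xrightarrow{\ \pi^{\Lot n}\ }\g^{\Lot n}\longrightarrow S^nP,
\]
where $\Delta'^{(n)}$ is the iterated coproduct and the last arrow is $1/n!$ times the projection. For a symmetric coalgebra and its projection $\pr_1$, the analogous composite is $\pr_n$. Since $\Phi$ preserves coproducts and $\pi\Phi=\pr_1$, we obtain $r_n\Phi=\pr_n$. Since $\nu\Delta'=\widetilde\Delta$ and $\hkr$ is a morphism of coalgebras, we also obtain $\nu_nr_n\hkr=\pr_n$. Therefore the restriction of $r_n\hkr$ to $S^n\g$ is a two-sided inverse of $\nu_n$, which proves (c).
\end{proof}

\begin{proposition}\label{perfect}
For a dg manifold, the following are equivalent:
\begin{itemize}
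\item[(a)] $\D\otimes-$ preserves quasi-isomorphisms;
\item[(b)] $\g\otimes-$ preserves quasi-isomorphisms;
\item[(c)] $P\to\g$ has a section in $\HR$;
\item[(d)] $\g$ is perfect.
\end{itemize}
These conditions imply the enveloping property. They hold in positive amplitude.
\end{proposition}

\begin{proof}
Condition (a) implies (b), as $\g$ is a retract of $\D$.

Assume (b). Then both $\g^\vee\otimes P$ and $\g^\vee\otimes\g$ compute $\g^\vee\Lot\g$, so the map between them is a quasi-isomorphism. As $\g$ is finitely generated and projective as a graded module, this map is $\Hom_R(\g,P)\to\Hom_R(\g,\g)$. Lifting the class of the identity gives (c).

A section as in (c) has finitely generated image. It therefore lands in a semifree submodule with a finite basis, which gives (d).

Assume (d). Every morphism from $P$ or $\g$ to an acyclic module is then null-homotopic, so the quasi-isomorphism $P\to\g$ is a homotopy equivalence. Hence all the $\nu_n$ are homotopy equivalences, and the enveloping property holds. Moreover $\D\cong\bigoplus S^nP$ in $\HR$, which gives (a).

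In positive amplitude, tensoring with any dg vector bundle preserves quasi-isomorphisms \cite{Seol}; see also \cite[Section 2]{CJ}. So (b) holds.
\end{proof}

\subsection{Lie algebras}

\begin{theorem}\label{unimodular}
Let $\h$ be a finite dimensional Lie algebra and $\cM=\h[1]$. Then $\g$ is perfect if and only if $\h$ is nilpotent. If $\h$ is unimodular, this is also equivalent to the enveloping property.
\end{theorem}

\begin{proof}
If $\h$ is nilpotent, a basis adapted to its upper central series shows that $\g$ is semifree. So $\g$ is perfect and the enveloping property holds.

Suppose that $\h$ is not nilpotent, and let $n=\dim\h$. Let $V$ be the quotient of $\h$ by the last term of its upper central series. It is a nonzero Lie algebra with $V^\h=0$. Let $I=\Lambda^{\geqslant1}\h^\vee\subset R$. Consider the composite
\[
\psi\colon P\to\g\to R\otimes_\K V,
\]
whose target is the Chevalley--Eilenberg complex of $V$.

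We claim that $\psi$ induces the zero map $H^\bullet(P/IP)\to V$. For a dg module $N$ which is free as a graded module, consider the exact sequence
\[
0\to IN/I^2N\to N/I^2N\to N/IN\to0 .
\]
Its connecting map $H^\bullet(N/IN)\to\h^\vee\otimes_\K H^\bullet(N/IN)$ is natural in $N$. It assigns to each $x\in\h$ an operator $a_x$ on $H^\bullet(N/IN)$. For $N=R\otimes_\K V$, this is the action of $x$ on $V$. For $N=P$, it is induced by a component of the differential, which lowers the semifree filtration. So every class in $H^\bullet(P/IP)$ is killed by all sufficiently long products of the $a_x$. If its image in $V$ were nonzero, some such product would turn that image into a nonzero invariant vector. This proves the claim.

In particular $P\to\g$ has no section in $\HR$, since otherwise $H^\bullet(P/IP)\to V$ would be onto. So $\g$ is not perfect.

By the claim, the reduction of $\psi$ modulo $I$ is a null-homotopic map of complexes of vector spaces. Lift a null-homotopy to an $R$-linear map on $P$. It shows that $\psi$ is homotopic to a map $\psi'$ with values in $I\otimes_\K V$. Since $I^{n+1}=0$, we have $S^m\psi'=0$ for $m>n$. If the enveloping property holds, Theorem \ref{criterion} therefore implies that
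\begin{equation}\label{top}
H^n(\h,S^m\h)\longrightarrow H^n(\h,S^mV)\quad\text{is zero for all }m>n .
\end{equation}

This map is surjective, because $n$ is the top degree. If $\h$ is unimodular, its target is the space of coinvariants of $S^mV$. That space is dual to the invariant polynomials of degree $m$ on $V$. As $V$ is not nilpotent, Engel's theorem gives $k\geqslant1$ for which the invariant polynomial $v\mapsto\mathrm{tr}(\mathrm{ad}_v^k)$ is nonzero. Its powers have arbitrarily large degree, which contradicts \eqref{top}.
\end{proof}

\begin{example}\label{aff}
Unimodularity cannot be dropped. Let $\h$ have basis $x,y$ with $[x,y]=y$, and let $m\geqslant1$. The groups $H^0(\K y,S^m\h)$ and $H^1(\K y,S^m\h)$ are lines, on which $x$ acts by $m$ and $-1$ respectively. The Hochschild--Serre spectral sequence gives $H^\bullet(\h,S^m\h)=0$. We may therefore take $P=0$, and every $\nu_m$ is a quasi-isomorphism. So $\h[1]$ has the enveloping property, although $\g$ is not perfect.
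\end{example}

\subsection{Complex manifolds}

A holomorphic vector bundle is \textbf{unipotent} if it is an iterated extension of copies of $\cO_X$.

\begin{theorem}\label{CY}
Let $X$ be a compact connected complex manifold and $\cM=T^{0,1}_X[1]$.
\begin{itemize}
\item[(1)] The module $\g$ is perfect if and only if $T_X$ is unipotent. For K\"ahler $X$, this holds if and only if $X$ is a complex torus.
\item[(2)] If the canonical bundle of $X$ is trivial, then $\cM$ has the enveloping property if and only if $\g$ is perfect.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{dolb}, we may replace $\g$ with $\ft$.

(1) If $T_X$ is unipotent, a smooth splitting of its filtration gives a finite semifree basis of $\ft$.

Conversely, let $\ft$ be a retract in $\HR$ of a semifree module $P'$ with a finite basis. Tensor over $R$ with the sheaf of $(0,\bullet)$-forms. Then $P'$ becomes a complex of sheaves with a finite filtration, whose quotients are quasi-isomorphic to shifts of $\cO_X$. Since $\mathrm{End}(\cO_X)=\C$ is a field, unipotent bundles are closed under kernels, cokernels and extensions in the category of $\cO_X$-modules \cite[\S1.2]{Rin}. The long exact sequences show that all cohomology sheaves of this complex are unipotent. The sheaf $T_X$ is a direct summand of one of them, so it is unipotent too.

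Suppose that $X$ is K\"ahler and $T_X$ is unipotent. Then $c_1(X)=0$, so $X$ has a Ricci-flat K\"ahler metric \cite{Yau}. The mean curvature of $T_X$ vanishes for this metric. By Bochner's theorem \cite[Chapter III]{Kob}, holomorphic sections of a Hermitian bundle with vanishing mean curvature are parallel. Hence the first trivial line subbundle splits off as a parallel holomorphic summand. Its complement is again unipotent with vanishing mean curvature. By induction $T_X$ is trivial, and $X$ is a torus by Wang's theorem \cite{Wang}. Conversely, a torus has trivial tangent bundle.

(2) One implication is contained in Proposition \ref{perfect}. For the other, let $n=\dim X$, and let $v$ be a nowhere vanishing holomorphic section of $\Lambda^nT_X$. It is a cocycle of degree $n$ in $S^n\ft$. Contraction with $v$ is an isomorphism of dg modules
\[
v^\sharp\colon(S^{n-1}\ft)^\vee[-n]\to\ft .
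\]
Let $\varphi\colon P\to\ft$ be a semifree resolution. By the enveloping property, there is a cocycle $w\in S^nP\subset P^{\otimes n}$ whose image in $S^n\ft$ is cohomologous to $v$. Apply $\varphi$ to $n-1$ factors of $w$ and contract them. This gives a morphism $w^\sharp\colon(S^{n-1}\ft)^\vee[-n]\to P$ such that $\varphi w^\sharp$ is homotopic to $v^\sharp$. So $\varphi$ has a section in $\HR$, and $\g$ is perfect by Proposition \ref{perfect}.
\end{proof}

This completes the proof of Theorem \ref{C}.

\section{Two dg Lie algebroids with the same Atiyah class}\label{finer}

We now show that the Hopf algebra object in $\HR$ does not determine the dg Hopf algebra. Let $\cM=\mathfrak{so}_3[1]$, with coordinates $\xi^1,\xi^2,\xi^3$ and $Q\xi^k=-\frac12\epsilon_{ijk}\xi^i\xi^j$. Repeated indices are summed. Put $\partial_i=\partial/\partial\xi^i$, so that $d\partial_i=-\epsilon_{ijk}\xi^j\partial_k$.

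For $t\in\K$, let $\cF_t$ be the dg vector bundle with sections $\XX(\cM)\oplus Rz$, where $|z|=-2$ and $dz=0$. Take the projection to $\XX(\cM)$ as anchor, and define the bracket on generators by
\[
[\partial_i,\partial_j]=2t\,\delta_{ij}z,\qquad [z,\partial_i]=[z,z]=0 .
\]
This is the action Lie algebroid of a graded Heisenberg algebra. To see that $d$ is a derivation of the bracket, it suffices to check the $z$-component of $[d\partial_a,\partial_b]-[\partial_a,d\partial_b]$. That component is $-2t(\epsilon_{ajb}+\epsilon_{bja})\xi^j=0$. So $\cF_t$ is a dg Lie algebroid. Put $\D_t=\D(\cU(\cF_t))$.

\begin{proposition}
The Hopf algebra objects $\D_0$ and $\D_1$ are isomorphic in $\HR$. However, they are not connected by any zigzag of morphisms of augmented dg $R$-algebras which are homotopy equivalences.
\end{proposition}

\begin{proof}
The Atiyah class can be computed from any connection, with or without torsion. It therefore depends only on the dg vector bundle and its anchor, and these do not depend on $t$. The first claim now follows from Theorem \ref{main}(3).

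For the second claim, apply $\K\otimes_R-$, which preserves homotopy equivalences. It sends $\D_t^+$ to the cobar construction of the conilpotent dg coalgebra
\[
C_t=\cU(\cF_t)/I\,\cU(\cF_t),\qquad I=(\xi^1,\xi^2,\xi^3).
\]
Over a field, the bar construction preserves quasi-isomorphisms of augmented dg algebras. Applied to the cobar construction of $C_t$, it returns a complex quasi-isomorphic to $C_t$ \cite[Chapter 2]{LV}. In view of Theorem \ref{main}(2), a zigzag would thus give $H^\bullet(C_0)\cong H^\bullet(C_1)$.

The space $C_t$ has basis $\partial_1^a\partial_2^b\partial_3^cz^m$ with $a,b,c\in\{0,1\}$ and $m\geqslant0$. We compute its differential by moving each $\xi^j$ to the left, using $\partial_i\xi^j+\xi^j\partial_i=\delta_{ij}$ and $\partial_i^2=tz$. We find $dz=d\partial_i=d(\partial_iz)=0$ and
\begin{gather*}
d(\partial_1\partial_2)=-\partial_3,\qquad d(\partial_2\partial_3)=-\partial_1,\qquad d(\partial_3\partial_1)=-\partial_2,\\
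d(\partial_1\partial_2\partial_3)=-\partial_3^2+\partial_1^2+\partial_2^2=tz .
\end{gather*}
The cocycles of degree $-2$ are the multiples of $z$. Hence $H^{-2}(C_0)=\K$ and $H^{-2}(C_1)=0$, and no zigzag exists.
\end{proof}

\section{Relation with earlier work}\label{earlier}

The objects $\D$ and $\LL$ of a dg manifold were studied in \cite{CCN}, following Ramadoss \cite{Ram}. The deduction of the statement for $\theta$ from the statement for $\hkr$, in Step 1 of Proposition \ref{contr}, is taken from there. That $\hkr$ is a quasi-isomorphism for dg manifolds is due to Liao, Sti\'enon and Xu \cite{LSX}; see also \cite{CXX}. The Kapranov algebras and PBW maps which we use were constructed in \cite{Kap,LGSX,LS,MSX,SSX,BSSX}.

Over a field, Theorem \ref{main}(1) and (2) belong to the Koszul duality of Quillen \cite{Qui} and Hinich \cite{Hin}. Baranovsky \cite{Bar} built enveloping algebras of $L_\infty$ algebras by perturbing a natural contraction of the cobar complex, and Section \ref{contraction} follows this idea. For ordinary manifolds, a global HKR deformation retraction is given in \cite{DESW}. For tangent Lie algebras in derived algebraic geometry, see \cite{Hen}. What we need here is that the maps and homotopies are linear over an arbitrary dg algebra $R$. This is what yields the universal property in $\HR$, and Proposition \ref{counter} shows that quasi-isomorphisms would not suffice.

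Our counterexamples do not affect the theorems of \cite{Ram,RW}. Those concern derived categories of sheaves, where the tangent bundle is flat.

In positive amplitude, fibrewise acyclicity is used by Seol \cite{Seol}, and Cattaneo and Jiang \cite{CJ} show that acyclic dg vector bundles are contractible. The latter statement fails in general, as $\g$ shows for $\mathfrak{sl}_2[1]$. Lemma \ref{whitehead} is a substitute which is valid in every amplitude. The vanishing of $S^m\psi'$ in Theorem \ref{unimodular} is an elementary instance of tensor nilpotence, as in \cite{Tho}. The example of Section \ref{finer} is modelled on the string Lie $2$-algebra \cite{BC}.

\section{Appendix}

By a \textbf{tensor category} we mean a $\K$-linear symmetric monoidal category with countable direct sums, in which idempotents split and $\otimes$ commutes with countable sums. For a morphism $f\colon\g\to K$ to an associative algebra object, let $\sym(f)\colon S(\g)\to K$ be given on $S^n\g$ by
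\[
S^n\g\to\g^{\otimes n}\xrightarrow{f^{\otimes n}}K^{\otimes n}\to K,
\]
where the first arrow splits the symmetrizing idempotent. The following form of the PBW theorem is known \cite[\S1.3.7]{DM}. We recall the argument, since we use it in two different categories.

\begin{lemma}\label{pbw}
A Lie algebra object $\g$ in a tensor category has a universal enveloping algebra $U(\g)$, whose underlying object is $S(\g)$. The shuffle coproduct makes it a Hopf algebra object. The algebra morphism extending a Lie morphism $f\colon\g\to K$ is $\sym(f)$. In particular, $f$ is universal if and only if $\sym(f)$ is invertible.
\end{lemma}

\begin{proof}
Let $F_n$ be the free Lie algebra over $\K$ on $x_1,\dots,x_n$. An element of $F_n^{\otimes r}$ which is linear in each $x_j$ defines a morphism $\g^{\otimes n}\to\g^{\otimes r}$, by permuting factors and taking brackets. These morphisms are compatible with substitution and with Lie morphisms.

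By the classical PBW theorem, there are unique multilinear elements $m^r_{a,b}\in S^rF_{a+b}$ such that
\begin{equation}\label{star}
\sym(x_1\odot\cdots\odot x_a)\,\sym(x_{a+1}\odot\cdots\odot x_{a+b})=\sum_{r\leqslant a+b}\sym(m^r_{a,b})
\end{equation}
in the free associative algebra. Use them to define a product on $S(\g)$, and let $\iota\colon\g\to S(\g)$ be the inclusion. Consider the following assertions:
\begin{itemize}
\item the product is associative and unital;
\item $\iota$ is a Lie morphism, and $\sym(\iota)=\id$;
\item the shuffle coproduct and the antipode $(-1)^n$ on $S^n\g$ satisfy the Hopf axioms.
\end{itemize}
Each is a family of identities between multilinear elements of tensor powers of the $F_n$. They hold in $S(F_n)\cong U(F_n)$, and hence for $\g$.

The identity \eqref{star} is multilinear, so it holds in every associative algebra object $K$. Therefore $\sym(f)$ is an algebra morphism for every Lie morphism $f\colon\g\to K$. Finally, an algebra morphism $\Phi$ with $\Phi\iota=f$ satisfies $\Phi=\Phi\circ\sym(\iota)=\sym(f)$.
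\end{proof}

\end{document}
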